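\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{rema}{Remark}[section]
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\begin{center}
{\bf\Large Nonequilibrium density matrix and a black-body bound for thermal transport in interacting quantum field theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

These notes concern the steady state that forms when two halves of a one-dimensional quantum system, at temperatures $T_l>T_r$, are joined. For massive relativistic quantum field theory, Doyon proposed the density matrix $e^{-\beta_lH^+-\beta_rH^-}$, with $H^\pm$ the energies of the right- and left-moving asymptotic particles. In interacting theories this has been replaced by descriptions that assume local equilibrium. I derive three results from the unitary evolution, with the long-time limit taken first, and without assuming local equilibrium or integrability. First, if local charges saturate the Mazur bounds, the formula is correct to first order in $T_l-T_r$ once $H^\pm$ are redefined through the normal modes of the thermal state. In a non-integrable theory this gives a boosted Gibbs state. Second, for any two temperatures, the relative entropy between the true state and the boosted Gibbs state of conformal field theory is computed exactly, as an integral over the thermodynamic $c$-function. Third, the steady current never exceeds $T_ls_l/4$, where $s_l$ is the entropy density of the hot side. This extends Pendry's bound to interacting field theories, with the optimal constant.

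\tableofcontents

\section{Introduction}

When two long systems at different temperatures are joined and transport is ballistic, a current-carrying steady state develops around the junction. Building on a proposal made with Bernard \cite{BD12}, Doyon \cite{D12} argued that in every massive relativistic quantum field theory (QFT) in 1+1 dimensions this state is
\beq\label{old}
\rho_{\rm stat}\propto e^{-\beta_lH^+-\beta_rH^-},
\eeq
where $H^\pm$ is the energy of the asymptotic particles of positive or negative rapidity. He also argued that the current has the form $f(T_l)-f(T_r)$. The argument takes the long-time limit term by term inside a thermal trace. Its conclusion is established for free chains and fields \cite{AP03,DLSB}, and, with chiral energies for $H^\pm$, in conformal field theory (CFT) \cite{BD12,HL}. At nonzero density, however, interacting particles never stop colliding, and the limit cannot be moved inside the trace.

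The present understanding is hydrodynamic. Generalized hydrodynamics predicts, for integrable theories, a steady state different from \eqref{old} \cite{CDY,BCDF}. The Euler equations predict, for non-integrable ones, a boosted Gibbs state \cite{BDLS,LSDB,BD16}. Both assume that the evolving state stays in local equilibrium. Little is known without that assumption outside solvable models. The linearised Euler equations have been derived for equilibrium correlation functions \cite{D22}, which corresponds to letting $T_l-T_r\to0$ before $t\to\infty$. At finite $T_l-T_r$ there is a lower bound on the current, which requires a regularity condition on the nonequilibrium pressure profile \cite{D15}.

We will always take $t\to\infty$ at fixed temperatures. Result 1 gives the operators $H^\pm$ for which \eqref{old} is right to first order. Its only dynamical input is a condition on equilibrium two-point functions. Result 2 is an exact statement about the density matrix at arbitrary temperatures. It determines the current asymptotically near any fixed point, whether or not the theory is integrable. Result 3 is a sharp upper bound on the current. Results 2 and 3 use no information about conserved charges beyond energy and momentum.

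The general properties of local quantum systems that we use are listed in Section \ref{basic}. For spin chains they are theorems. For interacting QFT they are standard working assumptions, and we do not prove them. Result 3 also uses a quantum energy inequality, stated where it is needed.

\section{Basic notions}\label{basic}

We consider a translation- and parity-invariant system, either a relativistic QFT or a finite-range spin chain. For a chain, integrals over $x$ are sums. The unit of velocity is the speed of light, or a fixed velocity larger than the Lieb--Robinson velocity. Let $h$ be the energy density and $p$ its current. In QFT, $p$ is also the momentum density and has a current $k$:
\beq\label{cons}
\p_th+\p_xp=0,\qquad \p_tp+\p_xk=0 .
\eeq
These fields have zero vacuum average, and are smeared once and for all over a small symmetric region of space-time.

We work with a real vector space $\V$ of local observables. For a chain it consists of all hermitian operators of finite support. In QFT it consists of local observables that are bounded or dominated by the local energy, and includes $h,p,k$ and their weighted averages over finite times.

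The system lives on a ring $-L/2<x\le L/2$, and starts in the state
\beq\label{rho0}
\rho_0\propto e^{-W_0},\qquad W_0=\int dx\,\beta(x)h(x),\qquad \beta(x)=\beta+\delta\,\sgn(x).
\eeq
Thus $\beta_l=\beta-\delta$ and $\beta_r=\beta+\delta$, with $\delta>0$. For a chain we drop the terms that straddle the two junctions. This gives the product state of \cite{D12}, and changes $W_0$ by a bounded operator that plays no role below. We write $\rho(t)=e^{-iHt}\rho_0e^{iHt}$ and $\av{\Or}_t=\Tr\,\rho(t)\Or$. The Gibbs state at $T=1/\beta$ is $\rho_\beta$, with averages $\av{\cdot}_\beta$. The mean current through the junction is
\beq
J(t)=\frac1t\int_0^t dt_1\,\av{p(0)}_{t_1}.
\eeq

We use two general properties.

\medskip\noindent{\bf (L) Locality.} Commutators of local observables vanish outside the light cone, up to exponential tails. Suppose that the initial profile $\beta(x)$, or the size of the system, is changed at distances greater than $|t|+R$ from $x$. Then $\av{\Or(x)}_t$ changes by an amount that tends to zero as $R\to\infty$, uniformly in $x$ and $t$.

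\medskip
In particular, averages are thermal far outside the light cones of the junctions. Also, as $t\to\infty$, averages in $|x|\le2t$ up to time $t$ are the same on a ring of length $8t$ as on the infinite line. We therefore set $L=8t$, so that $y=x/t$ runs over a circle of length 8.

\medskip\noindent{\bf (T) Thermodynamic limit.} For $a\in\V$ let $f(a)=\lim_{L\to\infty}L^{-1}\log\Tr\exp(-\int dx\,a(x))$. On every finite-dimensional subspace of $\V$, this exists and is twice continuously differentiable near the points $\beta'h$ with $\beta'>0$, and in QFT near $\beta'h-\delta'p$ with $|\delta'|<\beta'$. Its first derivatives are minus the Gibbs averages. Its second derivatives at $\beta h$ are
\beq\label{KM}
\ip{a}{b}=\int dx\,(a(x);b),\qquad (a;b)=\int_0^1d\lambda\,\av{e^{\lambda\beta H}ae^{-\lambda\beta H}\,b}_\beta-\av{a}_\beta\av{b}_\beta,
\eeq
and the Kubo--Mori correlation $(a(x);b)$ decays exponentially in $x$. Finally, the free energy is additive. If $y\mapsto a_y$ is piecewise Lipschitz, with values in a fixed compact finite-dimensional part of the domain of $f$, then
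\beq\label{lda}
\log\Tr\exp\Big(-\int dx\,a_{x/t}(x)\Big)=t\int dy\,f(a_y)+o(t).
\eeq
The error is uniform when the number of jumps and the Lipschitz constants are bounded.

\medskip
Both sides of \eqref{lda} are convex in the profile, so it may be differentiated once. Hence macroscopic averages in $\rho_0$ are those of the two thermal states, up to $o(t)$.

The relative entropy is $S(\rho|\sigma)=\Tr\,\rho(\log\rho-\log\sigma)\ge0$. For $\sigma\propto e^{-W}$, positivity of the relative entropy with respect to the state $\propto e^{-W+X}$ reads
\beq\label{gibbs}
\Tr\,\rho X\le S(\rho|\sigma)+\log\Tr\,e^{-W+X}-\log\Tr\,e^{-W}.
\eeq

In QFT we denote by $e=\av h_\beta$, $P=\av k_\beta$, $s=dP/dT=(e+P)/T$ and $c_V=de/dT$ the energy density, pressure, entropy density and specific heat. Indices $l,r$ refer to $T_l,T_r$. The sound velocity and the thermodynamic $c$-function are
\beq
v_s=\sqrt{s/c_V},\qquad c(T)=\frac{3s}{\pi T}.
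\eeq
At a fixed point $c(T)$ is the central charge. The Gibbs state of $\beta h-\delta p$ is a boosted thermal state, and
\beq\label{boost}
f(\beta h-\delta p)=\beta\,P\big((\beta^2-\delta^2)^{-1/2}\big).
\eeq

\begin{rema}
For chains, smoothness of $f$ and exponential clustering follow from Araki's work \cite{Araki}. Equation \eqref{lda} follows by cutting the ring into long blocks and using $|\log\Tr\,e^{X+Y}-\log\Tr\,e^X|\le\|Y\|_{\rm op}$. Property (L) follows from the Lieb--Robinson bound \cite{LR} and from the exponential insensitivity of one-dimensional Gibbs states to distant boundaries \cite{Araki,BCP}. Neither property says anything about relaxation inside the light cone.
\end{rema}

\section{Energy-flow steady states without local equilibrium}

\subsection{Right- and left-moving energy}\label{modes}

We first need a meaning for $H^\pm$ at nonzero density. The construction is that of hydrodynamic projections \cite{Spohn,DS,D22}, and we derive the facts that we use.

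The form \eqref{KM} is symmetric and nonnegative. Dividing $\V$ by its null vectors and completing gives a Hilbert space, with norm $\|\cdot\|$. Let $\Pi$ be the orthogonal projection onto the complement of the time derivatives $\dot b=i[H,b]$, with $b,\dot b\in\V$. A conserved density is a $q\in\V$ with $\dot q+\p_xj=0$ for some $j\in\V$. It satisfies $\Pi q=q$, because $\ip{\dot b}{q}=-\ip{b}{\dot q}=0$. For any two conserved densities $q,q'$ with currents $j,j'$,
\beq\label{sym}
\ip{j}{q'}=\ip{q}{j'},\qquad |\ip{j}{q}|\le\ip{q}{q}.
\eeq

For the first relation, the conservation law gives $\frac{d}{dt}\int dx\,x\,(q(x,t);q')=\ip{j}{q'}$. Writing $(q(x,t);q')=(q'(-x,-t);q)$ shows that the same derivative equals $\ip{j'}{q}$.

For the second, let $C(x,t)=(q(x,t);q)$. Its time derivative is proportional to the thermal average of $[q(x,t),q]$. By (L) and (T), $C(x,t)$ therefore decays exponentially in $|x|-t$ outside the light cone, uniformly in $t>0$. The Cauchy--Schwarz inequality for $\int_0^Mdx\,q(x)$ and its space-time translate by $(t,t)$ gives
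\[
\int dx\,(M-|x-t|)_+\,C(x,t)\le\int dx\,(M-|x|)_+\,C(x,0).
\]
Since $\int dx\,C(x,t)=\ip qq$ for all $t$, the limit $M\to\infty$ shows that $\int dx\,|x-t|\,C(x,t)$ is bounded below. This integral is $\int dx\,(t-x)\,C(x,t)+O(1)=t\big(\ip qq-\ip jq\big)+O(1)$. Hence $\ip jq\le\ip qq$. The translation by $(-t,t)$ gives the other sign.

In QFT, the first relation with $q=h$, $q'=p$ gives
\beq\label{susc}
\ip pp=\ip hk=T^2s,\qquad\mbox{while}\qquad\ip hh=T^2c_V,\quad \ip hp=\ip pk=0 .
\eeq
The second relation with $q=h+p$ then gives $s\le c_V$. Thus $c(T)$ is nondecreasing, as observed in \cite{DFKW}.

The quantity $\|\Pi j\|^2$ is the Drude weight of $j$, and projecting $j$ on conserved densities gives Mazur's lower bound for it \cite{Mazur}. For Result 1 only, we assume that this bound is saturated.

\medskip\noindent{\bf (M)} There is a space $\C$ of conserved densities, with a countable basis and containing $h$, such that $\Pi j$ lies in the closure $\overline\C$ for every $q\in\C$.

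\medskip
By \eqref{sym}, the formula $Aq=\Pi j$ then defines a self-adjoint operator on $\overline\C$ with $\|A\|\le1$. Its spectrum is the set of velocities of the normal modes. With $\sgn\,0=0$, we define $H^\pm$ through their densities
\beq\label{hpm}
h^\pm=\tfrac12\,(1\pm\sgn A)\,h .
\eeq
In a free theory one takes the quadratic charges. Then $A$ multiplies by the particle velocity, and $H^\pm$ are the operators of \cite{D12}.

We call a QFT {\em non-integrable} at temperature $T$ if the Green--Kubo integrand of its bulk viscosity decays in time average:
\beq\label{nonint}
{\cal D}:=\lim_{t_0\to\infty}\frac1{t_0}\int_0^{t_0}dt\,\ip{k^\perp(t)}{k^\perp}=0,\qquad k^\perp=k-v_s^2h .
\eeq
No rate of decay is required. The time average of $k^\perp$ over $[0,t_0]$ has squared norm tending to ${\cal D}$. It differs from $k^\perp$ by the time derivative of $\int_0^{t_0}dt\,(1-t/t_0)\,k^\perp(t)$, so $\|\Pi k^\perp\|^2\le{\cal D}$. Hence \eqref{nonint} implies (M), with $\C$ spanned by $h$ and $p$, and $Ah=p$, $Ap=v_s^2h$. With ${\cal P}$ the total momentum,
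\beq\label{Hnonint}
H^\pm=\tfrac12\,(H\pm{\cal P}/v_s).
\eeq

\subsection{Density matrix at small temperature difference}

\subsubsection{Statement of the result}

We write $X\simeq Y$ if $\limsup_{t\to\infty}|X-Y|=o(\delta)$ as $\delta\to0$ at fixed $\beta$.

\medskip\noindent{\bf Result 1.} {\em Assume (M), for a chain or a QFT. For every $\Or\in\V$ and $-2\le\xi_1<\xi_2\le2$,}
\beq\label{R1}
\frac1t\int_{\xi_1t}^{\xi_2t}dx\,\big(\av{\Or(x)}_t-\av\Or_\beta\big)\simeq\delta\int_{\xi_1}^{\xi_2}d\xi\,\ip{\sgn(A-\xi)\,h}{\Or}.
\eeq

Take the window $(-\xi,\xi)$, divide by its width and let $\xi\to0$. The right-hand side becomes $\delta\ip{\sgn(A)h}{\Or}$. Since $\beta_lh^++\beta_rh^-=\beta h-\delta\,\sgn(A)h$, this is the first-order average in the ensemble \eqref{old}, with $H^\pm$ given by \eqref{hpm}. In a non-integrable QFT the limit $\xi\to0$ is not needed. Every macroscopic window inside $|x|<v_st$ is described, to first order, by
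\beq\label{rhononint}
\rho_{\rm stat}\propto\exp\Big[-\frac{\beta_l+\beta_r}2\,H+\frac{\beta_r-\beta_l}{2v_s}\,{\cal P}\Big].
\eeq

\begin{rema}
The right-hand side of \eqref{R1} is the prediction of linear response. The content of the result is the order of the limits. The perturbation in \eqref{rho0} has fluctuations of size $\delta\sqrt t$ within the light cone, so an expansion of the state in $\delta$ is of no use once $t\gg\delta^{-2}$. In this regime nonlinear effects, including shocks, are fully developed.
\end{rema}

The derivation has three steps. Conservation of entropy bounds the norm of the deviation from equilibrium. Conservation laws show that the normal modes already exhaust this bound. There is then no room for any other deviation.

\subsubsection{Entropy inequality}

In this derivation we subtract from all observables their averages in $\rho_\beta$. A {\em profile} is a piecewise Lipschitz map $y\mapsto F_y$ from the circle to a finite-dimensional subspace of $\V$. For profiles, and more generally for Hilbert-space valued functions, we put $\ip F{F'}=\int dy\,\ip{F_y}{F'_y}$. For $0\le\tau\le1$ define the linear functional
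\beq
u_\tau(F)=-\frac1{\delta t}\int dx\,\av{F_{x/t}(x)}_{\tau t}.
\eeq
The signs $\lesssim$ and $\approx$ mean that a relation holds up to an error that vanishes when first $t\to\infty$ and then $\delta\to0$, all profiles being fixed.

Let $\epsilon(y)$ be the function of period 8 equal to $\sgn\,y$ for $|y|<4$. Put $F^0_y=\epsilon(y)h$ and $N^2=\|F^0\|^2=8\|h\|^2$. By (T),
\beq\label{u0}
u_0(F)\approx\ip{F^0}{F},\qquad \frac1{\delta^2t}\log\frac{\Tr\exp\big(-\beta H-\delta\int dx\,F_{x/t}(x)\big)}{\Tr\,e^{-\beta H}}\approx\tfrac12\|F\|^2 .
\eeq
Taking $F=F^0$ in both relations gives $S(\rho_0|\rho_\beta)/(\delta^2t)\approx N^2-\frac12N^2$. The state $\rho_\beta$ is stationary, so $S(\rho(\tau t)|\rho_\beta)$ does not depend on $\tau$. Now \eqref{gibbs}, with $\sigma=\rho_\beta$ and $X=-\delta\int dx\,F_{x/t}(x)$, gives
\beq\label{key}
u_\tau(F)\lesssim\tfrac12N^2+\tfrac12\|F\|^2 .
\eeq
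This is uniform in $\tau$, and over the families of profiles allowed in (T). For such a family $F^\tau$, apply it to $\pm\gamma F^\tau$, integrate over $\tau$ and optimise over the constant $\gamma>0$:
\beq\label{cs}
\Big|\int_0^1d\tau\,u_\tau(F^\tau)\Big|\lesssim N\Big(\int_0^1d\tau\,\|F^\tau\|^2\Big)^{1/2}.
\eeq

\subsubsection{Transport of the normal modes}

Choose increasing finite-dimensional subspaces $\C_n$ that contain $h$ and whose union is $\C$. Let $E_n$ be the corresponding orthogonal projections and $A_n=E_nAE_n$. Choose an orthonormal basis of conserved densities $q_i\in\C_n$, with currents $j_i$, such that $A_nq_i=v_iq_i$. Put $h_i=\ip{q_i}{h}$. Let $\phi$ be a smooth function on the circle with $|\phi|\le1$ and $\int dy\,|\phi-\epsilon|\le\kappa$. Define
\beq
\Psi^\tau_y=\phi(y-\tau A_n)\,h=\sum_ih_i\,\phi(y-v_i\tau)\,q_i .
\eeq
Then $\|\Psi^\tau\|\le N$, and \eqref{u0} gives $u_0(\Psi^0)\gtrsim N^2-\kappa\|h\|^2$. The conservation laws give
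\beq\label{ddtau}
\frac d{d\tau}u_\tau(\Psi^\tau)=u_\tau\Big(\sum_ih_i\,\phi'(y-v_i\tau)\,(j_i-v_iq_i)\Big),
\eeq
with a discretisation error $O(1/t)$, at fixed $\delta$, in the case of a chain.

After integration over $\tau$, we may replace $j_i$ by $j_i-\dot b_i$ for any fixed $b_i$. Indeed, for smooth $g(y,\tau)$,
\[
\int_0^1d\tau\,u_\tau(g\,\dot b)=\frac1t\Big(\big[u_\tau(g\,b)\big]_{\tau=0}^{\tau=1}-\int_0^1d\tau\,u_\tau(\p_\tau g\;b)\Big),
\]
and by \eqref{key} the bracket stays bounded as $t\to\infty$ at fixed small $\delta$. By the definition of $\Pi$, we can choose $b_i$ so that $j_i-\dot b_i$ is as close as we wish to $\Pi j_i=Aq_i$. Integrating \eqref{ddtau} and using \eqref{cs}, we obtain
\beq\label{eta}
u_1(\Psi^1)\gtrsim N^2-\eta,\qquad
\eta=\kappa\|h\|^2+N\Big(\int_0^1d\tau\int dy\,\big\|(A-A_n)\,\phi'(y-\tau A_n)\,h\big\|^2\Big)^{1/2}.
\eeq

The operators $A_n$ have norm at most 1 and converge strongly to $A$. Hence $g(A_n)h\to g(A)h$ for every continuous function $g$. At fixed $\phi$, the integrand in \eqref{eta} is therefore bounded and tends to zero pointwise as $n\to\infty$. In the same limit $\Psi^1$ tends in norm to $\phi(y-A)h$. By the spectral theorem, the squared distance from the latter to
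\beq
F^1_y=\epsilon(y-A)\,h
\eeq
is $\|h\|^2\int dy\,(\phi-\epsilon)^2\le2\kappa\|h\|^2$. Choosing first $\kappa$ and then $n$, we can make both $\eta$ and $\|\Psi^1-F^1\|$ arbitrarily small.

\subsubsection{Saturation}

Let $F$ be any profile and $\gamma$ a real number. Apply \eqref{key} to $\Psi^1+\gamma F$, and use $\|\Psi^1\|\le N$ and \eqref{eta}:
\[
\gamma\big(u_1(F)-\ip{\Psi^1}{F}\big)\lesssim\eta+\tfrac12\gamma^2\|F\|^2 .
\]
Optimising over $\gamma$ of either sign gives
\beq\label{sat}
\big|u_1(F)-\ip{F^1}{F}\big|\lesssim\big(\sqrt{2\eta}+\|\Psi^1-F^1\|\big)\,\|F\| .
\eeq
The left-hand side does not depend on $\kappa$ or $n$, so $u_1(F)\approx\ip{F^1}F$. Take $F_y=\Or$ on $(\xi_1,\xi_2)$ and zero elsewhere. For $|y|\le2$ we have $\epsilon(y-A)=\sgn(y-A)$, and \eqref{R1} follows.

\begin{rema}
In QFT the same proof gives an estimate that does not need (M). Use only the two modes $h\pm p/v_s$, of velocities $\pm v_s$, and let $d={\cal D}/(T^2s)$. The residuals $\Pi j_i-v_iq_i$ are multiples of $\Pi k^\perp$. Choosing $\phi$ with $\int dy\,\phi'^2=O(1/\kappa)$ gives $\eta=\|h\|^2\,O(\kappa+\sqrt{d/\kappa})$. For $0<d\le1$, take $\kappa=d^{1/3}$. Then \eqref{R1}, with the two-mode matrix in place of $A$, holds up to an additional error $O(d^{1/6})\,\delta\,\|h\|\,\|\Or\|$, with a numerical constant.
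\end{rema}

\subsection{Density matrix at any temperature difference}

\subsubsection{Statement of the result}

From now on the system is a relativistic QFT, and (M) is not assumed unless we say so. We compare the true state with the ensemble \eqref{old} built from the light-cone momenta $H^\pm=(H\pm{\cal P})/2$, which is the steady state in CFT \cite{BD12}. Its density is $a_*=\beta h-\delta p$, and its rest-frame temperature is $T_*=\sqrt{T_lT_r}$.

Put $t'=t+\sqrt t$. Let $W_t$ be the integral of the density equal to $a_*$ for $|x|<t'$, to its mirror image $\beta h+\delta p$ within distance $t'$ of the other junction, and to $\beta(x)h$ elsewhere. Let $\sigma_t\propto e^{-W_t}$.

\medskip\noindent{\bf Result 2.} {\em For all $T_l>T_r>0$, the relative entropy per unit length of the two light cones converges:
\beq\label{R2}
\lim_{t\to\infty}\frac{S(\rho(t)|\sigma_t)}{4t}=D:=\frac\pi{12}\int_{T_r}^{T_l}dT\,c'(T)\,\max\Big\{\frac{T^2-T_*^2}{T_r},\,\frac{T_*^2-T^2}{T_l}\Big\}.
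\eeq
In particular $D=0$ if and only if $c(T_l)=c(T_r)$, and
\beq\label{Dbound}
D\le\frac\pi{12}\,\frac{T_l}{T_r}\,(T_l-T_r)\,\big(c(T_l)-c(T_r)\big).
\eeq
For every $\Or\in\V$, and every step function $g$ on $[-1,1]$ such that $a_*-g(y)\Or$ lies in the domain of $f$,}
\beq\label{R2obs}
\limsup_{t\to\infty}\frac1{2t'}\int_{-t'}^{t'}dx\,g(x/t')\,\av{\Or(x)}_t\le D+\frac12\int_{-1}^1dy\,\big[f(a_*-g(y)\Or)-f(a_*)\big].
\eeq

To read \eqref{R2obs}, take $g=\pm\lambda$ on a window that covers a fraction $\alpha$ of the cone, and zero elsewhere. Suppose that $\p_\mu^2f(a_*-\mu\Or)\le\chi$ for $|\mu|\le\lambda$. At large times, the average of $\Or$ over the window then differs from its boosted Gibbs value by at most $D/(\alpha\lambda)+\lambda\chi/2$. This is $\sqrt{2D\chi/\alpha}$ if the optimal $\lambda$ is allowed.

\begin{rema}
The error involves only the variation of $c$ between the two reservoir temperatures. It is small in a massive theory at high temperature, in a massless flow at low temperature, and on any intermediate plateau of $c$. The result holds for times much longer than any collision time, where perturbation theory about the fixed point has broken down.
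\end{rema}

\subsubsection{Balance in the light cone}

Unitary evolution preserves the von Neumann entropy, so
\beq\label{Srel}
S(\rho(t)|\sigma_t)=\av{W_t}_t-\av{W_0}_0+\log\Tr\,e^{-W_t}-\log\Tr\,e^{-W_0}.
\eeq
By (L) and (T), the regions outside the two intervals of length $2t'$ contribute $o(t)$. By parity, the two intervals contribute equally. Up to time $t$, the currents through $x=\pm t'$ are thermal up to $o(1)$. Hence \eqref{cons} gives
\[
\int_{-t'}^{t'}dx\,\av{h(x)}_t=t\,(e_l+e_r)+o(t),\qquad\int_{-t'}^{t'}dx\,\av{p(x)}_t=t\,(P_l-P_r)+o(t).
\]
Since $a_*$ is a combination of $h$ and $p$ with constant coefficients, we need nothing else about the interior. By \eqref{lda} and \eqref{boost}, one interval contributes to \eqref{Srel}, up to $o(t)$, the amount
\[
t\,\big[\beta(e_l+e_r)-\delta(P_l-P_r)-\beta_le_l-\beta_re_r+2\beta P(T_*)-\beta_lP_l-\beta_rP_r\big].
\]
Therefore the limit in \eqref{R2} exists and equals
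\beq\label{Dthermo}
D=\tfrac12\Big[\delta\,(e_l-e_r)-\beta\,\big(P_l+P_r-2P(T_*)\big)\Big].
\eeq

Recall that $dP/dT=\pi c(T)T/3$ and $e=T\,dP/dT-P$. The expression \eqref{Dthermo} is unchanged when a constant is added to $P$, so it is a linear functional of $c$ on $[T_r,T_l]$. It vanishes for constant $c$, where $e=P\propto T^2$. For a unit step of $c$ at a temperature $T_0\in(T_r,T_l)$ we may take $P=\frac\pi6(T^2-T_0^2)_+$, so that $e_l=\frac\pi6(T_l^2+T_0^2)$ and $e_r=0$. This gives
\[
D=\frac\pi{12}\Big[\beta_r(T_0^2-T_*^2)+(\beta_l+\beta_r)(T_*^2-T_0^2)_+\Big],
\]
which is the kernel in \eqref{R2}. Superposing steps with weight $c'(T_0)$ proves \eqref{R2}. The kernel is positive except at $T_*$ and is largest at $T_l$. Together with $c'\ge0$, this gives the criterion for $D=0$ and the bound \eqref{Dbound}.

Finally, use \eqref{gibbs} with $\sigma=\sigma_t$, taking for $X$ the operator $\int_{-t'}^{t'}dx\,g(x/t')\Or(x)$ plus its mirror image at the other junction. Evaluating the traces by \eqref{lda} and dividing by $4t'$ gives \eqref{R2obs}.

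\subsection{Consequences on the average current}

\subsubsection{Thermal conductance}

Assume (M). The energy $tJ(t)$ is, up to $o(t)$, the increase of the energy in $0<x<2t$. Result 1 with $\Or=h$ gives $J(t)\simeq\delta\int_0^2d\xi\,\ip{(\sgn(A-\xi)+1)h}{h}=\delta\ip{(|A|+A)h}{h}$. Since $\ip{Ah}h=\ip ph=0$,
\beq\label{G}
J(t)\simeq G\,(T_l-T_r),\qquad G=\frac{\ip{h}{|A|h}}{2T^2}.
\eeq
This also holds for chains. In QFT, \eqref{susc} gives $\ip h{A^2h}=T^2s$. Using $A^2\le|A|$ on one side and the Cauchy--Schwarz inequality on the other,
\beq\label{Gbounds}
\frac s2\le G\le\frac s{2v_s}.
\eeq
The lower bound is that of \cite{D15}, here at first order and without its regularity condition. The upper bound is attained by non-integrable theories, where $|A|=v_s$, and agrees with the value found in \cite{D15} from local equilibrium.

This lets us compare with the asymptotic-particle ensemble where it should be at its best, in a dilute gas. For $T\ll m$, with a single lightest particle of mass $m$, the leading term of that ensemble gives
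\[
G_0\sim\frac{\p}{\p T}\int_m^\infty\frac{dE}{2\pi}\,E\,e^{-E/T}\sim\frac{m^2}{2\pi T}\,e^{-m/T}.
\]
The same leading term gives $P\sim T\sqrt{mT/2\pi}\,e^{-m/T}$, $s\sim mP/T^2$ and $c_V\sim m^2P/T^3$. In a non-integrable theory $G=\frac12\sqrt{sc_V}$, and therefore
\beq
G/G_0\to\sqrt{\pi/2}\qquad(T/m\to0).
\eeq
The ensemble of \cite{D12} thus misses the conductance by a universal factor, however rare the collisions are.

\subsubsection{Approximate factorization}

Now let the temperatures be arbitrary, without (M). At time $t$ the energies in $(0,t')$ and $(-t',0)$ are $t(e_r+J(t))$ and $t(e_l-J(t))$, up to $o(t)$. Take $\Or=h$ and $g=\pm\lambda\,\sgn\,y$ in \eqref{R2obs}. With $\psi(z)=z\,P\big((z^2-\delta^2)^{-1/2}\big)$, we obtain
\beq\label{fact}
\limsup_{t\to\infty}\Big|J(t)-\frac{e_l-e_r}2\Big|\le\inf_{0<\lambda<\beta_l}\frac{2D+\psi(\beta+\lambda)+\psi(\beta-\lambda)-2\psi(\beta)}{2\lambda}.
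\eeq
The factorization proposed in \cite{D12} therefore holds with the function $e/2$, up to an error fixed by the equation of state.

Suppose that $c(T)\to c_{\rm UV}<\infty$ at high temperature, and let $T_l\to\infty$ at fixed $T_r/T_l$. Then $e$ and $P$ are asymptotic to $\pi c_{\rm UV}T^2/6$, and $D=o(T_l)$ by \eqref{Dbound}. For $\lambda=\mu/T_l$ with $\mu$ small and fixed, the fraction in \eqref{fact} is $T_l^2\,(O(\mu)+o(1))$. Letting $\mu\to0$ afterwards, every large-time limit point $J$ of $J(t)$ satisfies
\beq\label{UV}
J=\frac{\pi c_{\rm UV}}{12}\,(T_l^2-T_r^2)\,(1+o(1)).
\eeq
So the long-time limit commutes with the massless limit, for integrable and non-integrable theories alike.

\subsection{A black-body bound}

\subsubsection{Statement of the result}

The last result rests on the stability of the vacuum, in the form of a quantum energy inequality. For $0<w\le1$ put
\beq
n_w=h-2wp+w^2k .
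\eeq
For $w<1$ this is proportional to the energy density in a frame of velocity $w$. For $w=1$ it is the null energy density.

\medskip\noindent{\bf (E)} Either for all $w<1$, or for $w=1$, the following holds. For every $\varepsilon>0$, some average of $n_w$ over a bounded space-time region, with a nonnegative weight of unit integral, is at least $-\varepsilon$ in every state.

\medskip
By Lorentz covariance, the first alternative only needs to be checked for $h$. Such inequalities are theorems for free scalar fields \cite{FE}, for unitary CFTs \cite{FH} and for the massive Ising theory \cite{BCF}. For interacting two-dimensional theories with an ultraviolet fixed point, the second alternative is derived in \cite[Section 2.2]{FR} from the quantum null energy condition. The bound there is proportional to $-c_{\rm UV}/R^2$ for a normalised weight of null width $R$.

\medskip\noindent{\bf Result 3.} {\em Assume (E). On the infinite line, let the left half start at temperature $T_l$, and the right half in any state. Suppose that a steady state forms, in the sense that $\av{p(x)}_t\to J$ and $\av{k(x)}_t\to K$, locally uniformly in $x$, at least in time average. Then}
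\beq\label{R3}
J\le\frac{e_l+P_l}4=\frac{T_ls_l}4=\frac\pi{12}\,c(T_l)\,T_l^2\le\frac\pi{12}\,c_{\rm UV}\,T_l^2 .
\eeq

For one channel of free particles the last expression is Pendry's bound $\pi T_l^2/12$ \cite{Pendry}. A CFT radiating into the vacuum attains \eqref{R3}. By \eqref{UV}, a massive theory approaches it when $T_l\to\infty$ and then $T_r/T_l\to0$. The constant $1/4$ is therefore optimal. If the right half is thermal, reflection also gives $J\ge-T_rs_r/4$.

\subsubsection{A sum rule}

Average $h,p,k$ with the weight given by (E). This changes neither \eqref{cons}, nor $J$ and $K$, nor the thermal averages. By \eqref{cons} there is a function $\Phi(x,t)$, the analogue of Airy's stress function in elasticity, such that
\beq
\p_x^2\Phi=\av{h(x)}_t,\qquad\p_x\p_t\Phi=-\av{p(x)}_t,\qquad\p_t^2\Phi=\av{k(x)}_t .
\eeq
We choose $\Phi$ and its gradient to vanish at the origin. Integrating along $x=0$ gives
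\[
\Phi(0,t)=\tfrac12Kt^2+o(t^2),\qquad\p_t\Phi(0,t)=Kt+o(t),\qquad\p_x\Phi(0,t)=-Jt+o(t).
\]

Fix $\alpha>1/(1+w)$ with $w\alpha<1$, and consider the segment of points $(-z,\,t-wz)$ with $0\le z\le\alpha t$. Its far end lies on a ray from the origin that is strictly outside the light cone, on the left. By (L), the Hessian of $\Phi$ tends to its thermal value along this ray. Hence
\[
\Phi\big(-\alpha t,\,(1-w\alpha)t\big)=\tfrac12t^2\big[\alpha^2e_l+(1-w\alpha)^2P_l\big]+o(t^2).
\]
The second derivative of $\Phi$ along the segment is the average of $n_w$. Taylor's formula with integral remainder, expanded about $z=0$, therefore gives the exact sum rule
\beq\label{sumrule}
\alpha J+\big(\tfrac12-w\alpha\big)K=\tfrac12\big[\alpha^2e_l+(1-w\alpha)^2P_l\big]-\lim_{t\to\infty}\frac1{t^2}\int_0^{\alpha t}dz\,(\alpha t-z)\,\av{n_w(-z)}_{t-wz}.
\eeq
By (E), the limit on the right is at least $-\varepsilon\alpha^2/2$.

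For $w<1$, choose $\alpha=1/(2w)$, which removes the unknown $K$. We obtain
\beq
J\le\frac{e_l+\varepsilon}{4w}+\frac{wP_l}4 .
\eeq
For $w=1$ the same inequality follows by letting $\alpha$ decrease to $1/2$. Taking $\varepsilon\to0$, and then $w\to1$ if needed, gives the first inequality in \eqref{R3}. The last one is the monotonicity of $c$.

\begin{rema}
For a planar junction, only the components $h,p,k$ enter the conservation laws. Hence $J\le(e_l+P_l)/4$ holds for the current density in any dimension, in every theory that obeys (E).
\end{rema}

\begin{rema}
One should not expect the stronger bound $J\le\frac\pi{12}c_{\rm UV}(T_l^2-T_r^2)$ familiar from free particles. In a non-integrable theory $G=\frac{\pi T}6\sqrt{c\,(c+Tc')}$. If $c_{\rm UV}-c(T)$ decays as $T^{-\nu}$ with $\nu>2$, this exceeds $\pi c_{\rm UV}T/6$ at high temperature. Conformal perturbation theory gives $\nu=4-2\Delta$ for a perturbation of scaling dimension $\Delta$ \cite{DFKW}, so this is expected when $\Delta<1$.
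\end{rema}

\section{Concluding remarks}

The form \eqref{old} proposed in \cite{BD12,D12} survives in interacting theories in two regimes: at small temperature difference, with $H^\pm$ given by \eqref{hpm}, and at any temperature difference where the $c$-function is nearly constant. In all regimes the steady current obeys \eqref{R3}.

Several of the ideas have earlier sources. The relative entropy method is due to Yau \cite{Yau}. Its application to quantum dynamics in \cite{NY} assumes a classification of the stationary states and applies only while the Euler solution is smooth, which excludes the present initial condition. Using the entropy to control small fluctuations, and deducing strong convergence from conservation of a norm, follows the treatment of the acoustic limit of the Boltzmann equation by Bardos, Golse and Levermore \cite{BGL}. Here condition (M) takes the place of collisional dissipation. The operator $A$ and the expression $\ip h{|A|h}$ are known from linear response \cite{Spohn,DS}, and the closest rigorous work is \cite{D22}. The balance of an entropy current across light cones was used in \cite{GAH} to relate stability and causality. Microscopic derivations of hydrodynamics at finite amplitude have recently been given for the quantum Calogero model \cite{BE} and the classical Toda lattice \cite{AN}, and they rely on exact solvability. To our knowledge, the exchange of limits in \eqref{R1}, the identity \eqref{R2}, and the bounds \eqref{fact} and \eqref{R3} are new.

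Three questions remain open. We have not verified (M) or \eqref{nonint} in an interacting massive theory. Our statements about general observables concern averages over macroscopic windows, and only the current is controlled at the junction itself, so the pointwise limit considered in \cite{D12} is not established. Finally, when the temperature difference and the variation of $c$ are both large, we have bounds on the steady state but have not determined it.

\begin{thebibliography}{99}

\bibitem{BD12} D. Bernard and B. Doyon, Energy flow in non-equilibrium conformal field theory, J. Phys. A 45 (2012) 362001.

\bibitem{D12} B. Doyon, Nonequilibrium density matrix for thermal transport in quantum field theory, Les Houches lecture notes (2012), {\tt arXiv:1212.1077}.

\bibitem{AP03} W.H. Aschbacher and C.-A. Pillet, Non-equilibrium steady states of the XY chain, J. Stat. Phys. 112 (2003) 1153.

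\bibitem{DLSB} B. Doyon, A. Lucas, K. Schalm and M.J. Bhaseen, Non-equilibrium steady states in the Klein--Gordon theory, J. Phys. A 48 (2015) 095002.

\bibitem{HL} S. Hollands and R. Longo, Non-equilibrium thermodynamics and conformal field theory, Commun. Math. Phys. 357 (2018) 43.

\bibitem{CDY} O.A. Castro-Alvaredo, B. Doyon and T. Yoshimura, Emergent hydrodynamics in integrable quantum systems out of equilibrium, Phys. Rev. X 6 (2016) 041065.

\bibitem{BCDF} B. Bertini, M. Collura, J. De Nardis and M. Fagotti, Transport in out-of-equilibrium XXZ chains: exact profiles of charges and currents, Phys. Rev. Lett. 117 (2016) 207201.

\bibitem{BDLS} M.J. Bhaseen, B. Doyon, A. Lucas and K. Schalm, Energy flow in quantum critical systems far from equilibrium, Nature Phys. 11 (2015) 509.

\bibitem{LSDB} A. Lucas, K. Schalm, B. Doyon and M.J. Bhaseen, Shock waves, rarefaction waves, and nonequilibrium steady states in quantum critical systems, Phys. Rev. D 94 (2016) 025004.

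\bibitem{BD16} D. Bernard and B. Doyon, A hydrodynamic approach to non-equilibrium conformal field theories, J. Stat. Mech. (2016) 033104.

\bibitem{D22} B. Doyon, Hydrodynamic projections and the emergence of linearised Euler equations in one-dimensional isolated systems, Commun. Math. Phys. 391 (2022) 293, {\tt arXiv:2011.00611}.

\bibitem{D15} B. Doyon, Lower bounds for ballistic current and noise in non-equilibrium quantum steady states, Nucl. Phys. B 892 (2015) 190, {\tt arXiv:1410.0292}.

\bibitem{Araki} H. Araki, Gibbs states of a one dimensional quantum lattice, Commun. Math. Phys. 14 (1969) 120.

\bibitem{LR} E.H. Lieb and D.W. Robinson, The finite group velocity of quantum spin systems, Commun. Math. Phys. 28 (1972) 251.

\bibitem{BCP} A. Bluhm, \'A. Capel and A. P\'erez-Hern\'andez, Exponential decay of mutual information for Gibbs states of local Hamiltonians, Quantum 6 (2022) 650.

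\bibitem{Spohn} H. Spohn, {\em Large Scale Dynamics of Interacting Particles}, Springer, 1991.

\bibitem{DS} B. Doyon and H. Spohn, Drude weight for the Lieb--Liniger Bose gas, SciPost Phys. 3 (2017) 039.

\bibitem{DFKW} L.V. Delacr\'etaz, A.L. Fitzpatrick, E. Katz and M.T. Walters, Thermalization and hydrodynamics of two-dimensional quantum field theories, SciPost Phys. 12 (2022) 119.

\bibitem{Mazur} P. Mazur, Non-ergodicity of phase functions in certain systems, Physica 43 (1969) 533.

\bibitem{FE} C.J. Fewster and S.P. Eveson, Bounds on negative energy densities in flat spacetime, Phys. Rev. D 58 (1998) 084010.

\bibitem{FH} C.J. Fewster and S. Hollands, Quantum energy inequalities in two-dimensional conformal field theory, Rev. Math. Phys. 17 (2005) 577.

\bibitem{BCF} H. Bostelmann, D. Cadamuro and C.J. Fewster, Quantum energy inequality for the massive Ising model, Phys. Rev. D 88 (2013) 025019, {\tt arXiv:1304.7682}.

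\bibitem{FR} J.R. Fliss and A. Rolph, Curious QNEIs from QNEC: new bounds on null energy in quantum field theory, JHEP 09 (2026) 273, {\tt arXiv:2510.26247}.

\bibitem{Pendry} J.B. Pendry, Quantum limits to the flow of information and entropy, J. Phys. A 16 (1983) 2161.

\bibitem{Yau} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg--Landau models, Lett. Math. Phys. 22 (1991) 63.

\bibitem{NY} B. Nachtergaele and H.-T. Yau, Derivation of the Euler equations from quantum dynamics, Commun. Math. Phys. 243 (2003) 485.

\bibitem{BGL} C. Bardos, F. Golse and C.D. Levermore, The acoustic limit for the Boltzmann equation, Arch. Ration. Mech. Anal. 153 (2000) 177.

\bibitem{GAH} L. Gavassino, M. Antonelli and B. Haskell, Thermodynamic stability implies causality, Phys. Rev. Lett. 128 (2022) 010606.

\bibitem{BE} V.B. Bulchandani and F.H.L. Essler, Microscopically exact transport equation for the quantum Calogero model, {\tt arXiv:2609.03018}.

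\bibitem{AN} A. Aggarwal and M. Nicoletti, Hydrodynamic limit of the Toda lattice, {\tt arXiv:2611.23805}.

\end{thebibliography}
\end{document}
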